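\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline M}
\newcommand{\WG}{\mathbf G}
\newcommand{\an}{\mathrm{an}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\arch}{\mathrm{ar}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\oMt}{\overline M_{g,n}^{\trop}}
\newcommand{\tB}{\widetilde B}
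\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Tropical moduli over a Banach ring]{The tropicalization of the moduli space of curves over a Banach ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the tropicalization of the moduli space of stable curves to an arbitrary Banach ring, using short geodesics at the archimedean points. Over the non-archimedean part of the spectrum we construct a skeleton and a deformation retraction that vary continuously with the base point and preserve the tropical curve. In positive dimension, we show that the whole space has a retraction preserving the tropical curve exactly when the ring has no archimedean point. For separable rings we prove an optimal substitute: every degeneration of the archimedean points of the spectrum lifts to a deformation retraction onto the skeleton that moves tropical curves arbitrarily little.
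\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tropical curves arise from algebraic curves in two ways. Over a non-archimedean field one takes the dual graph of the stable reduction and records the thickness of each node. Over the complex numbers one takes the dual graph of the short geodesics of the hyperbolic metric. For the first construction, Abramovich, Caporaso and Payne \cite[Theorem 1.2.1]{ACP} proved that the moduli space $\oMt$ of extended tropical curves is the skeleton of the Berkovich space of $\oM_{g,n}$, and that tropicalization is the retraction onto it. Their base is an algebraically closed field with the trivial absolute value. Ulirsch \cite[Theorem 4.4]{Ulirsch} extended their theorem to every algebraically closed non-archimedean field.

The moduli space of curves is defined over $\ZZ$, so it has an analytification over every Banach ring. This is a family of analytic spaces in which the field, its characteristic and its residue characteristic all vary, and in which complex fibers can converge to non-archimedean ones. Our purpose is to determine what becomes of the theorem of \cite{ACP} in this generality.

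Throughout, $2g-2+n>0$ and $d=3g-3+n$. We write $X=\oM_{g,n}$ for the coarse moduli scheme over $\ZZ$ of the stack $\ocM_{g,n}$. We fix a commutative Banach ring $A$, with Berkovich spectrum $B$, and write
\[
\pi\colon X_A^\an\longrightarrow B
\]
for the analytification of $X\otimes A$. The non-archimedean points form closed subsets $B^\na\subset B$ and $X_A^\na=\pi^{-1}(B^\na)$. We set $B^\arch=B\smallsetminus B^\na$.

\subsection{The tropicalization map}

A point of $\oMt$ is a stable weighted graph $\WG$ of genus $g$ with $n$ legs, together with edge lengths in $(0,\infty]$; see \cite[Section 4]{ACP}. An edge of length zero is understood to be contracted. Positive real numbers act on $\oMt$ by scaling lengths.

Let $C$ be a complex stable curve, with the complete hyperbolic metric on the complement of its nodes and marked points. Pinch its simple closed geodesics of length less than $1$, and take the dual graph of the result. Give length $\infty$ to the edges coming from nodes of $C$, and length
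\[
2\pi^2\left(\frac1l-1\right)
\]
to an edge coming from a geodesic of length $l$. Call this tropical curve $\lambda(C)$.

A point $x\in X_A^\an$ is represented by a bounded homomorphism from $A$ to a complete algebraically closed field $L$, and a stable curve $C$ over $L$. If $L$ is archimedean, it is $\CC$ with the absolute value $|\cdot|^t$ for some $t\in(0,1]$.

\begin{definition}
If $L$ is non-archimedean, $\Trop(x)$ is the dual graph of the stable reduction of $C$, in which a node with local equation $ww'=f$ has length $-\log|f|$. If $L=(\CC,|\cdot|^t)$, then $\Trop(x)=t\,\lambda(C)$.
\end{definition}

\noindent The first case is the map of \cite{ACP}. The second is well defined because conjugate curves are isometric.

\subsection{Main results}

Our first theorem makes no assumption on $A$. It determines the Banach rings over which there is a retraction onto the skeleton that preserves tropicalization.

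\begin{theorem}\label{Th:main}
Let $A$ be a Banach ring.
\begin{enumerate}
\item The map $(\pi,\Trop)\colon X_A^\an\to B\times\oMt$ is continuous, proper and surjective.
\item Over $B^\na$ this map has a continuous section
\[
\sk\colon B^\na\times\oMt\longrightarrow X_A^\na,
\]
whose image we call the \emph{skeleton}. There is a strong deformation retraction $H$ of $X_A^\na$ onto the skeleton, ending at $\sk\circ(\pi,\Trop)$, along which $\pi$ and $\Trop$ are constant. Both $\sk$ and $H$ are compatible with all bounded homomorphisms of Banach rings.
\item Suppose $d\ge1$. The identity of $X_A^\an$ can be deformed into the skeleton by a homotopy along which $\Trop$ is constant if and only if $B$ has no archimedean point.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{Sec:geodesics}, \ref{Sec:skeleton} and \ref{Sec:obstruction}, respectively. The homotopy in (3) is allowed to move the base point in $B$. Our second theorem shows that the obstruction in (3) disappears if $\Trop$ may also move, by however little, provided that the base can be deformed suitably.

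Let $\tB$ be the space of pairs $\beta=(t,\sigma)$, where $t\in(0,1]$ and $\sigma\colon A\to\CC$ is a ring homomorphism with $|\sigma(a)|^t\le\|a\|$ for all $a$, with the topology of pointwise convergence. Its quotient by complex conjugation is $B^\arch$.

\begin{definition}
A \emph{degeneration} of $A$ is a strong deformation retraction $h\colon B\times[0,1]\to B$ onto $B^\na$ whose restriction to $B^\arch\times[0,1)$ is induced by a homotopy $\tilde h\colon\tB\times[0,1)\to\tB$ that starts at the identity and commutes with conjugation.
\end{definition}

Fix any metric on the compact metrizable space $\oMt$. We say that $A$ is \emph{separable} if it has a countable dense subset.

\begin{theorem}\label{Th:lift}
Let $h$ be a degeneration of a separable Banach ring $A$. Let $U\subset\oMt$ be open and let $\epsilon\colon U\to\RR_{>0}$ be continuous. Then there is a strong deformation retraction $K$ of $\Trop^{-1}(U)\subset X_A^\an$ onto its non-archimedean part such that
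\[
\pi K(x,s)=h(\pi x,s),\qquad
\dist\bigl(\Trop K(x,s),\Trop x\bigr)<\epsilon(\Trop x)
\]
for all $x$ and $s$. Following $K$ by $H$ gives a strong deformation retraction of $\Trop^{-1}(U)$ onto $\sk(B^\na\times U)$ that satisfies the same estimate.
\end{theorem}

This is proved in Section \ref{Sec:lifting}. By Theorem \ref{Th:main}(3), the function $\epsilon$ cannot be replaced by zero. The ring need not be noetherian, and $B$ need not be locally connected or finite dimensional.

\begin{example}\label{Ex:rings}
Let $A$ be the ring of integers of an algebraic extension of $\QQ$, finite or not, normed by the maximum over the complex embeddings. Then $\tilde h((t,\sigma),s)=((1-s)t,\sigma)$ defines a degeneration.

For an example in which $\sigma$ moves, fix $0<r<1$ and let $A$ be the ring of integral Laurent series $\sum a_mq^m$ of finite norm $\sum|a_m|r^m$. Then $\tB$ is the punctured disc $0<|\sigma(q)|\le r$, with $t=\log r/\log|\sigma(q)|$. Radial contraction is a degeneration, ending at the $q$-adic absolute value.
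\end{example}

\begin{corollary}\label{Cor:Z}
Let $A$ be $\ZZ$, or the ring of integers of a number field. For every open $U\subset\oMt$, the map $\Trop\colon\Trop^{-1}(U)\to U$ is a strong deformation retraction onto the image of a section. In particular, the Berkovich spaces of $\oM_{g,n}$ and $M_{g,n}$ over $A$ retract onto $\oMt$ and $M_{g,n}^\trop$, and are contractible.
\end{corollary}

\subsection{Skeletons, short geodesics and hybrid spaces}

Our constructions draw on three lines of earlier work.

\subsubsection{Skeletons}
The formula for $H$ goes back to Berkovich \cite{Ber99} and Thuillier \cite{Thuillier}, and we descend it from an atlas as in \cite[Section 6]{ACP}. Skeletons of pairs over one valued field are studied in \cite{GRW,Fenzl,Ulirsch}, and \cite{CCUW} refines tropicalization to a morphism of stacks. What Theorem \ref{Th:main}(2) adds to \cite{Ulirsch} is continuity over an arbitrary base.

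\subsubsection{Short geodesics}
Up to a reparametrization of the edge lengths, $\lambda$ is the map of Chan, Galatius and Payne \cite{CGP}, as extended to stable curves in \cite[Section 4]{HP}. The relation between short geodesics and smoothing parameters is due to Wolpert \cite{Wol90}. Compactifications of the complex moduli space by tropical data appear in \cite{Lang,Odaka,AN}. For toric varieties, a tropicalization map that is continuous across archimedean and trivially valued fibers is used by Jonsson \cite{Jonsson}.

\subsubsection{Hybrid and global spaces}
Poineau and Turchetti \cite{PT} construct Schottky space over $\ZZ$ and compare it with tropical moduli one non-archimedean fiber at a time. Treating the archimedean and non-archimedean tropicalizations together is proposed in the introduction of \cite{Ulirsch}. Building on \cite{Ber09}, Lemanissier and Stevenson \cite{LS} show that a smooth projective curve over a countable hybrid field retracts onto its trivially valued fiber, and that the affine line over a number ring is contractible. The last result is the contractibility of $M_{1,1}$ in Corollary \ref{Cor:Z}.

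\section{Stable curves over a Banach ring}

\subsection{Analytification}\label{Sec:an}

For $V=\Spec R$ of finite type over $\ZZ$, the space $V_A^\an$ consists of the multiplicative seminorms on $R\otimes A$ whose restriction to $A$ lies in $B$, with the topology of pointwise convergence \cite[Chapter 1]{Ber90}. Imposing upper bounds on a finite set of generators of $R$ defines a compact subset. For general schemes one glues these spaces.

The scheme $X$ is projective \cite{Knudsen}. Fix an embedding $X\subset\PP^M_\ZZ$, with homogeneous coordinates $T_i$. A form $F\in A[T_0,\dots,T_M]$ defines a continuous function
\[
\|F\|=|F|\big/\max_i|T_i|^{\deg F}
\]
on $X_A^\an$. These functions separate points, and $X_A^\an$ is compact Hausdorff. If $A$ is separable, countably many of them separate points, so $X_A^\an$ and $B$ are metrizable.

For $\beta=(t,\sigma)\in\tB$ and $z\in X(\CC)$, write $[\beta,z]$ for the corresponding point of $X_A^\an$. The subsets $t\ge t_0>0$ of $\tB$ are compact, and $|2|=2^t$ at $[\beta,z]$. Hence this map identifies the archimedean part of $X_A^\an$ with the topological quotient of $\tB\times X(\CC)$ by conjugation. Along a net of archimedean points with non-archimedean limit we have $t\to0$, and the limit induces the trivial absolute value on $\ZZ$. We write $B^0\subset B$ for the closed set of points inducing that absolute value.

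\subsection{Charts}\label{Sec:charts}

A \emph{chart} is an affine scheme $V=\Spec R$, \'etale over $\ocM_{g,n}$, with an \'etale map $(x_1,\dots,x_d)\colon V\to\mathbb A^d_\ZZ$ such that the boundary pulls back to the divisor $x_1\cdots x_d=0$. Let $v$ be a geometric point of $V$ whose curve has dual graph $\WG$. The chart is \emph{centered} at $v$ if the following hold.
\begin{enumerate}
\item The coordinates vanishing at $v$ are indexed by the edges of $\WG$, and the other coordinates are units.
\item At every geometric point of $V$, the dual graph is obtained from $\WG$ by contracting the edges $e$ with $x_e\ne0$. The node of each remaining edge $e$ has \'etale local equation $ww'=x_e$.
\end{enumerate}
The stack $\ocM_{g,n}$ is smooth and proper over $\ZZ$, and its boundary has relative normal crossings. By the deformation theory of nodes, every geometric point is the center of a chart \cite{DM,Knudsen}; compare \cite[Section 7.1]{ACP}.

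Let $V^\beth\subset V_A^\an$ be the compact set of non-archimedean points at which $|r|\le1$ for all $r\in R$. Choose finitely many centered charts $V_i$ covering $\ocM_{g,n}$. If $L$ is complete, non-archimedean and algebraically closed, every stable curve over $L$ extends to the valuation ring $L^\circ$, which is strictly henselian. Therefore
\begin{equation}\label{Eq:atlas}
\textstyle\bigsqcup_i V_i^\beth\longrightarrow X_A^\na
\end{equation}
is surjective. Both spaces are compact Hausdorff, so this is a quotient map. On a centered chart,
\begin{equation}\label{Eq:trop}
\Trop(y)=\bigl(\WG,(-\log|x_e|_y)_e\bigr).
\end{equation}
In particular, $\Trop$ is continuous on $X_A^\na$.

\section{The skeleton at the non-archimedean points}\label{Sec:skeleton}

\subsection{The homotopy on a chart}

Let $V=\Spec R$ be a chart. By \'etaleness there is a unique homomorphism
\[
\theta\colon R\to R[[u_1,\dots,u_d]],\qquad \theta(f)=\sum_\nu (D_\nu f)\,u^\nu,
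\]
that is the identity modulo $(u)$ and sends $x_i$ to $x_i(1+u_i)$. Extend the operators $D_\nu$ linearly to $R\otimes A$. For $y\in V^\beth$ and $s\in[0,1]$, set
\begin{equation}\label{Eq:H}
|f|_{H(y,s)}=\sup_\nu|D_\nu f|_y\,s^{|\nu|}.
\end{equation}

\begin{lemma}\label{Lem:H}
Formula \eqref{Eq:H} defines a continuous map $H\colon V^\beth\times[0,1]\to V^\beth$, with $H(y,0)=y$. Moreover:
\begin{enumerate}
\item the image in $B$ and the values $|x_i|$ are constant along $H$;
\item $H(H(y,1),s)=H(y,1)$;
\item $H$ commutes with all morphisms of charts over $\ocM_{g,n}$, whether or not they respect the coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\sum_{j=1}^m r_j\otimes a_j$. The vectors $(D_\nu r_1,\dots,D_\nu r_m)$ generate a submodule of $R^m$. As $R$ is noetherian, it is generated by those with $|\nu|\le n_0$, for some $n_0$. So every $D_\nu f$ is an $R$-linear combination of the $D_\mu f$ with $|\mu|\le n_0$. Since $|R|_y\le1$, the supremum in \eqref{Eq:H} is the maximum over $|\nu|\le n_0$, for all $y$ and $s$. It is therefore finite and continuous in $(y,s)$. It is a multiplicative seminorm for $s<1$ by Gauss's lemma, and for $s=1$ by continuity. It agrees with $y$ on $A$ and on the $x_i$, and is at most $1$ on $R$. This proves the first assertion and (1).

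By \'etaleness,
\[
\sum_{\mu,\nu}(D_\mu D_\nu f)\,u'^\mu u^\nu=\sum_\nu(D_\nu f)\,(u+u'+uu')^\nu,
\]
because both sides send $x_i$ to $x_i(1+u_i)(1+u_i')$. Hence each $D_\mu D_\nu$ is an integral combination of the operators $D_{\nu'}$. It follows that $|D_\nu f|_{H(y,1)}\le|f|_{H(y,1)}$, which gives (2).

For a morphism respecting the coordinates, (3) follows from the uniqueness of $\theta$. It remains to compare two coordinate systems $x,x'$ on one $V$, and we may shrink $V$ around the reduction of $y$. Then each $x_i'$ is a unit, or a unit times some $x_j$. So $\theta(x_i')=x_i'(1+\psi_i)$ with $\psi_i\in(u)R[[u]]$. By uniqueness, $\theta$ is obtained from the homomorphism $\theta'$ attached to $x'$ by substituting $\psi_i$ for $u_i$. Thus $D_\nu f$ is an $R$-linear combination of the $D'_\mu f$ with $|\mu|\le|\nu|$. This gives one inequality between the two seminorms, and the other follows by symmetry.
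\end{proof}

\subsection{Descent}

Suppose that $y_1\in V_1^\beth$ and $y_2\in V_2^\beth$ have the same image in $X_A^\na$. They define isomorphic curves over a common algebraically closed field $L$, and the isomorphism extends over $L^\circ$ because $\ocM_{g,n}$ is separated. So they come from one point of $(V_1\times_{\ocM_{g,n}}V_2)^\beth$. This fiber product is affine, since the diagonal of $\ocM_{g,n}$ is finite, and is thus a chart.

By Lemma \ref{Lem:H}(3), the homotopies descend along \eqref{Eq:atlas} to a continuous map
\[
H\colon X_A^\na\times[0,1]\longrightarrow X_A^\na.
\]
It preserves $\pi$, and it preserves $\Trop$ by \eqref{Eq:trop}. Formula \eqref{Eq:H} shows that it is compatible with bounded homomorphisms $A\to A'$.

\subsection{The end of the homotopy}

In the next lemma $A=L$ is a complete algebraically closed non-archimedean field with $|L^\times|=\RR_{>0}$ and residue field $k$.

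\begin{lemma}\label{Lem:end}
Let $V$ be a centered chart with graph $\WG$, and let $W$ be a connected component of the locus in $V_k$ where $x_e=0$ for all edges $e$. Suppose that $y,y'\in V(L^\circ)$ reduce into $W$ and that $|x_i(y)|=|x_i(y')|$ for all $i$. Then $H(y,1)=H(y',1)$.
\end{lemma}

\begin{proof}
The algebra
\[
(R\otimes L^\circ)[w_1^{\pm1},\dots,w_d^{\pm1}]\big/\bigl(x_i-x_i(y)w_i\bigr)_{1\le i\le d}
\]
is \'etale over $L^\circ[w^{\pm1}]$. One connected component of its special fiber is $W\times\mathbb G_m^{E(\WG)}$. Invert an element to remove the other components, and let $S$ be the completion of the result along a nonzero nonunit of $L^\circ$. Then $S$ is flat over $L^\circ$ and $S\otimes k$ is a domain.

Both $y$ and $y'$ lift to $L^\circ$-points of $S$. At either lift, say the lift of $y'$ with coordinates $w_i^0$, \'etaleness gives a homomorphism $S\to L^\circ[[u]]$ with $w_i\mapsto w_i^0(1+u_i)$. It sends $f\in R$ to $\sum(D_\nu f)(y')u^\nu$. Its reduction is the map from the domain $S\otimes k$ to a completed local ring, so is injective.

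The residue norm of an affinoid algebra is attained \cite[5.2.7]{BGR}. Hence the image of any $f\in R\otimes L$ in $S\otimes L$ can be written $cf_0$, where $c\in L$ and $f_0\in S$ has nonzero reduction. By the previous paragraph, $|f|_{H(y,1)}=|c|=|f|_{H(y',1)}$.
\end{proof}

\begin{proposition}\label{Prop:end}
For any $A$, the map $(\pi,\Trop)\colon X_A^\na\to B^\na\times\oMt$ is surjective, and $H(\cdot,1)$ is constant on its fibers.
\end{proposition}

\begin{proof}
Every $b\in B^\na$ comes from a field $L$ as above, and any two points over $b$ are images of $L$-rational points for a suitable such field. So we may take $A=L$ and consider only rational points.

Fix a tropical curve $(\WG,\ell)$. By a \emph{realization} we mean a stable curve over $L^\circ$ with an isomorphism from its tropicalization to $(\WG,\ell)$. Its special fiber is a $k$-point of the stack $\widetilde\cM_\WG$ of curves whose dual graph is identified with $\WG$. This stack is finite \'etale over the stratum $\cM_\WG$, and is a product of moduli stacks of smooth pointed curves \cite[Section 3.4]{ACP}. It is therefore irreducible, in every characteristic \cite{DM,Knudsen}.

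Given $p\in\widetilde\cM_\WG(k)$, choose a chart $V$ centered at a point $v$ over it, and use $p$ to label the coordinates by edges of $\WG$. Let $W$ be the component through $v$, as in Lemma \ref{Lem:end}. On $W\times_{\cM_\WG}\widetilde\cM_\WG$ the nodes have two labelings. They agree on an open and closed subscheme containing $(v,p)$, whose image is an open neighborhood $O_p$ of $p$.

By Hensel's lemma for $V\to\ocM_{g,n}$, every realization with special fiber in $O_p$ lifts to a point $y\in V(L^\circ)$ reducing into $W$, with $-\log|x_e(y)|=\ell(e)$. So $H(\cdot,1)$ takes a single value on these realizations, by Lemma \ref{Lem:end}. By Hensel's lemma for $V\to\mathbb A^d$, every $k$-point of $O_p$ is the special fiber of a realization. Since any two of the sets $O_p$ meet, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{Th:main}(2)}

The map in Proposition \ref{Prop:end} is a continuous surjection of compact Hausdorff spaces. Hence $H(\cdot,1)=\sk\circ(\pi,\Trop)$ for a unique continuous map $\sk$. It is a section because $H$ preserves $\pi$ and $\Trop$. Its image is fixed by $H$, by Lemma \ref{Lem:H}(2). It is compatible with change of ring because $H$ is. \qed

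\begin{remark}
Let $A$ be algebraically closed and trivially valued. Over a tropical curve with $d$ edges of finite, $\QQ$-linearly independent lengths, the fiber of $\Trop$ consists of a single monomial valuation. Such curves are dense, so $\Trop$ has only one continuous section. Our skeleton is therefore the one in \cite{ACP}.
\end{remark}

\section{Short geodesics}\label{Sec:geodesics}

\subsection{Fenchel--Nielsen coordinates}

We use the following standard facts; see \cite[Chapter 4]{Buser}, \cite{Bers,Wol85,WW} and the summary in \cite[Section 2]{HP}. By a geodesic we mean a simple closed one.
\begin{enumerate}
\item[(a)] Geodesics of length at most $1$ are pairwise disjoint. The equidistant curves of length at most $1$ around a geodesic of length less than $1$ sweep out an embedded annulus.
\item[(b)] For a pants decomposition $P$, the lengths and twist angles give coordinates $l_\gamma\exp(i\vartheta_\gamma)$, $\gamma\in P$, on an orbifold chart $\CC^d\to X(\CC)$, where $l_\gamma=0$ means a node. These charts define a smooth orbifold structure with the usual underlying topology. Conjugation is smooth for this structure.
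\item[(c)] The hyperbolic metrics vary continuously on the universal curve away from nodes and marked points. On curves near a given $C$, each geodesic of length at most $1$ is a deformation of a node of $C$, or of a geodesic of length at most $1$ on $C$.
\end{enumerate}
Near $C$, choose $P$ to contain the nodes and the geodesics of length at most $1$. There $\lambda$ is given by the dual graph of $P$, with lengths $2\pi^2\max(1/l_\gamma-1,0)$. So $\lambda$ is continuous. It is also surjective. Indeed, we may complete a multicurve with prescribed lengths to a pants decomposition by curves of length $1$, and by (a) there are then no further short geodesics.

\begin{lemma}\label{Lem:flow}
There is a continuous action $\Psi$ of the group $\RR_{>0}$ on $X(\CC)$, commuting with conjugation, such that $\lambda(\Psi_az)=a\,\lambda(z)$.
\end{lemma}

\begin{proof}
We use a vector field, as in the retraction onto the thick part in \cite{JW}. Near $C$, with $P$ as above, consider $\sum_{\gamma\in P}l_\gamma(l_\gamma-1)\,\partial/\partial l_\gamma$. This vector field is locally Lipschitz on $\CC^d$, and satisfies
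\[
\xi(l_\gamma^2)=2l_\gamma^2(l_\gamma-1)\quad\text{for every $\gamma$, wherever }l_\gamma\le1.
\]
This condition on a vector field $\xi$ is intrinsic and convex. By averaging and a partition of unity, it holds for a locally Lipschitz, conjugation invariant vector field on the compact orbifold. The flow of this field preserves the loci $l_\gamma=0$ and $l_\gamma=1$, and between them we have $\xi(1/l_\gamma-1)=1/l_\gamma-1$. Let $\Psi_a$ be the flow at time $\log a$.
\end{proof}

\subsection{Lengths and smoothing parameters}

We need a weak form of Wolpert's asymptotics \cite{Wol90}, and include a proof.

\begin{lemma}\label{Lem:length}
Let $V$ be a chart centered at $v_0\in V(\CC)$, with graph $\WG$. For $v$ near $v_0$, the graph of $\lambda(v)$ has a contraction to $\WG$. Each edge $e$ of $\WG$ has length $-\log|x_e(v)|+O(1)$, and the contracted edges have length $O(1)$, uniformly in $v$.
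\end{lemma}

\begin{proof}
By (b) and (c), we need only estimate the length $l$ of the geodesic that replaces a node $e$, when $x_e(v)\neq0$. Near the node the family is $\{ww'=x_e:|w|,|w'|\le c\}$ for some small $c$. The fiber is an annulus $\mathcal A$ of modulus $m=\frac1{2\pi}\log(c^2/|x_e|)$. It lifts to the annular cover attached to the geodesic, which has modulus $\pi/l$. So $m\le\pi/l$.

By (c), the injectivity radius along $\partial\mathcal A$ is bounded below by some $\delta\in(0,1)$. The equidistant curves of length at most $\delta$ form an annulus $\mathcal N$, disjoint from $\partial\mathcal A$, of modulus
\[
\frac2l\arccos\frac l\delta\ \ge\ \frac\pi l-\frac\pi\delta.
\]
By the Schwarz lemma the core circle of $\mathcal A$ has length at most $\pi/m$, so it lies in $\mathcal N$ when $v$ is close to $v_0$. Thus $\mathcal N\subset\mathcal A$, and $\pi/l-\pi/\delta\le m$.
\end{proof}

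\subsection{Proof of Theorem \ref{Th:main}(1)}

Surjectivity follows from Proposition \ref{Prop:end} and the surjectivity of $\lambda$. We know that $\Trop$ is continuous on $X_A^\na$ and on its open complement. Let $[\beta_\alpha,z_\alpha]$ be a net converging to $x\in X_A^\na$, so that $t_\alpha\to0$. It suffices to find a subnet along which $\Trop$ converges to $\Trop(x)$.

Since $X(\CC)$ is compact, we may assume that the $z_\alpha$ lift to points $v_\alpha$ converging to the center $v_0$ of a chart $V$. For $r\in R$ we have $\limsup|r(v_\alpha)|^{t_\alpha}\le1$. So, along a subnet, $[\beta_\alpha,v_\alpha]$ converges to a point $y\in V^\beth$ over $x$. We may also assume that the contraction in Lemma \ref{Lem:length} is independent of $\alpha$. In $t_\alpha\lambda(z_\alpha)$, an edge $e$ of $\WG$ has length
\[
-\log|x_e(v_\alpha)|^{t_\alpha}+O(t_\alpha)\longrightarrow-\log|x_e|_y,
\]
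and the other lengths tend to zero. By \eqref{Eq:trop} the limit is $\Trop(x)$. Properness follows from compactness. \qed

\section{The archimedean obstruction}\label{Sec:obstruction}

Assume $d\ge1$. The obstruction comes from winding numbers on a one-dimensional stratum. We compute them in the metrizable space $X_\ZZ^\an$, where $\ZZ$ has its usual absolute value. For every $A$ there is a projection $X_A^\an\to X_\ZZ^\an$ commuting with $\Trop$. We write $[t,z]$ for the archimedean points of $X_\ZZ^\an$.

\subsection{A map to the disc}

Fix a stable graph $\WG$ with $d$ edges, and one edge $e$. For $\delta\in[0,\infty]$, let $\Gamma_\delta$ be the tropical curve in which $e$ has length $\delta$ and the other edges are infinite. There is a unique curve $z_0\in X(\CC)$ with dual graph $\WG$. It is fixed by conjugation, and $\lambda^{-1}(\Gamma_\infty)=\{z_0\}$.

Let $Y\subset X_\QQ$ be the closure of the stratum of $\WG/e$. It is a curve dominated by $\oM_{0,4}$ or $\oM_{1,1}$, hence by $\PP^1$. Let $\eta\in X_\ZZ^\an$ be the trivial absolute value on $\QQ(Y)$, and put
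\[
E=\Trop^{-1}\{\Gamma_\delta:0<\delta<\infty\}\subset X_\ZZ^\an.
\]
The archimedean points of $E$ are the $[t,z]$ with $z$ in a certain nonempty open subset $Y'\subset Y(\CC)$.

Choose a nonconstant morphism $f\colon Y\to\PP^1_\QQ$. Let $\DD$ be the closed disc obtained as the quotient of $\PP^1(\CC)$ by conjugation. Define $\phi\colon E\to\DD$ by sending $[t,z]$ to $f(z)$, and every non-archimedean point to $f(z_0)\in\partial\DD$. This map is continuous. Indeed, if points $[t,z]\in E$ tend to a non-archimedean point of $E$, then $t\to0$, so $\lambda(z)\to\Gamma_\infty$ and $z\to z_0$.

Choose $a_1,a_2\in f(Y')$ in $\QQ(i)\smallsetminus\QQ$, with distinct images in $\DD$. We regard them as interior points of $\DD$.

\begin{lemma}\label{Lem:limits}
The point $\eta$ has an open neighborhood $N$ such that $\phi(E\cap N)$ contains neither $a_1$ nor $a_2$. If $y\ne\eta$, the set of limit values of $\phi$ at $y$ is finite, and omits at least one of $a_1,a_2$.
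\end{lemma}

\begin{proof}
The set $\phi^{-1}\{a_1,a_2\}$ lies in the analytification of the closure in $X$ of finitely many closed points of $Y$. Let $N$ be the complement of this analytification.

If $y$ is archimedean, or is not a limit of archimedean points of $E$, there is at most one limit value. Otherwise $y$ is a point of the analytification of $Y$ over the trivially valued field $\QQ$. As $y\ne\eta$, its reduction is a closed point $Q\in Y$.

Suppose that $[t,z]\to y$ and $z\to z'$. An integral form $F$ vanishing at $Q$ has $\|F\|(y)<1$. This forces $F(z')=0$, since otherwise $\|F\|[t,z]\to1$. Thus $z'\in Q(\CC)$. The limit values therefore lie in the union of $\{f(z_0)\}$ and the single Galois orbit $f(Q(\CC))$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:main}(3)}

If $B=B^\na$, use part (2). Suppose that $B^\arch\neq\emptyset$, and that $K$ is a homotopy from the identity to a map into $X_A^\na$ along which $\Trop$ is constant. Following the path of one archimedean point, we find a sequence $\beta_\alpha=(t_\alpha,\sigma_\alpha)$ in $\tB$ with $t_\alpha\to0$.

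Let $K'$ be the composite of $K$ with the projection to $X_\ZZ^\an$. Then $x\mapsto K'(x,\cdot)$ is a continuous map from $X_A^\an$ to a metric space of paths. For each $m$, the pairs of points whose paths are at distance at least $1/m$ form a compact set, so finitely many functions $\|F\|$ separate all these pairs. Hence there is a countable set $\mathcal F$ of forms such that the path $K'(x,\cdot)$ is a continuous function of the point $(\|F\|(x))_{F\in\mathcal F}$, which ranges over a compact subset of $\RR^{\mathcal F}$.

Parametrize $Y_\CC$ by $p=(p_0:\dots:p_M)$, where the $p_i\in\CC[\zeta]$ have no common zero. For $F\in\mathcal F$,
\[
\|F\|[\beta_\alpha,p(\zeta)]=\Bigl(|P_\alpha(\zeta)|\big/\max_i|p_i(\zeta)|^{\deg F}\Bigr)^{t_\alpha},
\]
where the polynomials $P_\alpha=\sigma_\alpha(F)\circ p$ have bounded degree. Pass to a diagonal subsequence. For each $F$ we may then assume that either $P_\alpha$ is eventually zero, or there are $m_\alpha>0$ such that $P_\alpha/m_\alpha$ converges to a nonzero polynomial and the bounded sequence $m_\alpha^{t_\alpha}$ converges.

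Let $Z\subset\CC$ be the countable set consisting of the zeros of these limit polynomials and the points of $p^{-1}Y(\overline\QQ)$. On compact subsets of $\CC\smallsetminus Z$, each $\|F\|[\beta_\alpha,p(\zeta)]$ converges uniformly to a number independent of $\zeta$.

For $j=1,2$, choose $\zeta_j\in p^{-1}(Y')$ with $fp(\zeta_j)=a_j$; we may assume $p(\infty)=z_0$, so that $\zeta_j\in\CC$. Let $S_j\subset p^{-1}(Y')$ be a small circle around $\zeta_j$ that avoids $Z$. By the preceding paragraphs there is a path $\gamma$ in $X_\ZZ^\an$ with
\[
K'([\beta_\alpha,p(\zeta)],s)\longrightarrow\gamma(s),
\]
uniformly for $\zeta\in S_1\cup S_2$ and $s\in[0,1]$. We have $\gamma(0)=\eta$, since $p(\zeta)$ is a generic point of $Y$. The points on the left all lie in $E$, so we obtain loops
\[
\omega_{\alpha,j,s}\colon S_j\to\DD,\qquad \zeta\mapsto\phi K'([\beta_\alpha,p(\zeta)],s),
\]
depending continuously on $s$. The loop $\omega_{\alpha,j,0}$ is essential in $\DD\smallsetminus\{a_j\}$. If $\gamma([0,s])\subset N$, then $\omega_{\alpha,j,s}$ is essential as well, for large $\alpha$ and both $j$.

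The loops $\omega_{\alpha,j,1}$ are constant, so $\gamma$ is not constant. We can therefore choose $s$ with $\gamma([0,s])\subset N$ and $\gamma(s)\neq\eta$. By Lemma \ref{Lem:limits}, for one value of $j$ the loops $\omega_{\alpha,j,s}$ accumulate only at a finite subset of $\DD\smallsetminus\{a_j\}$. They are then null-homotopic in $\DD\smallsetminus\{a_j\}$ for large $\alpha$, a contradiction. \qed

\begin{remark}
We used only that paths starting over $E$ stay over $E$. So one cannot even keep the underlying graph and its set of infinite edges constant.
\end{remark}

\section{Lifting degenerations}\label{Sec:lifting}

To lift a degeneration, we move $X(\CC)$ by isotopies along which every function $\|F\|$ converges. The coefficients of $F$ may move arbitrarily as the base point degenerates. We confine the motion between level sets that remain transverse whatever the coefficients do. In this section $\ocM_{g,n}(\CC)$ has the smooth orbifold structure given by its complex structure.

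\subsection{Walls}

Let $F_1,\dots,F_m$ be forms over $A$, and list all their coefficients as a vector $c\in A^N$. Define
\[
\kappa\colon\tB\to\RR_{>0}\times\CC^N,\qquad\kappa(t,\sigma)=(t,\sigma(c)).
\]

\begin{lemma}\label{Lem:walls}
For every $\varepsilon>0$ there are open sets $O_0,\dots,O_N\subset B$ covering $B^0$, with the following property. For each $k$ there are an open set $\Omega_k\subset\RR_{>0}\times\CC^N$, containing $\kappa(\beta)$ for all $\beta$ over $O_k$, and a smooth connection on $\Omega_k\times\ocM_{g,n}(\CC)\to\Omega_k$, both invariant under conjugation. Parallel transport $P$ along any piecewise linear path in $\Omega_k$ from $\kappa(\beta)$ to $\kappa(\beta')$ satisfies
\[
\bigl|\,\|F_j\|[\beta',Pz]-\|F_j\|[\beta,z]\,\bigr|\le\varepsilon\qquad(1\le j\le m,\ z\in X(\CC)).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be one of the functions $T_l/T_i$ or $F_j/T_i^{\deg F_j}$, and let $r>0$. The \emph{wall} $(i,\varphi,r)$ is defined by
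\[
|\varphi|=r,\qquad |T_l|\le2|T_i|\ \text{ for all }l.
\]
These conditions define a closed subset of $X_A^\an$. They also define a closed subset of $\RR_{>0}\times\CC^N\times X(\CC)$, where the first factor specifies $|\cdot|^t$ and the second specifies the coefficients.

Choose $C\ge1$ bounding all the $\|F_j\|$, and a small $\varepsilon'\in(0,1)$. A \emph{grid} is a finite set of walls such that, for each $(i,\varphi)$, the levels $r$ divide an interval $[0,C']$ with $C'>C$ into pieces of length less than $\varepsilon'$, the last level being $C'$. Choose $N+1$ grids such that the numbers $\log r$, one for each wall of each grid, are linearly independent over $\QQ$.

Call a point \emph{bad} for a grid if the functions $\varphi$ of the walls through it have linearly dependent differentials along $\ocM_{g,n}$. For each set of walls, dependence is a Zariski closed condition, so the bad points form a closed set. Let $O_k\subset B$ and $\Omega_k\subset\RR_{>0}\times\CC^N$ consist of the points whose fiber has no bad point for the $k$th grid. They are open, by compactness, and $\kappa$ takes the points over $O_k$ into $\Omega_k$.

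We show that the $O_k$ cover $B^0$. For $b\in B^0$, let $L_0=\QQ(c(b))$ be the valued field generated by the coefficients at $b$. Since $\QQ$ is trivially valued, Abhyankar's inequality shows that the $\QQ$-span of $\log|L_0^\times|$ has dimension at most $N$. So it meets the span of the numbers $\log r$ of some grid, say the $k$th, only in zero.

Take any nonempty set $J$ of walls of this grid, and consider the map $(\varphi_w)_{w\in J}$ from an open substack of $\ocM_{g,n}\otimes L_0$ to $\mathbb A^J$. As $L_0$ has characteristic zero, a nonzero polynomial $\Delta$ over $L_0$ vanishes at all critical values of this map \cite[III.10.6]{Hartshorne}. At a point over $b$ lying on all the walls in $J$, the nonzero terms of $\Delta((\varphi_w)_w)$ have distinct absolute values. So $\Delta$ does not vanish there, and the point is not critical. Thus $b\in O_k$.

Near a point of $\Omega_k\times\ocM_{g,n}(\CC)$, the functions $t\log|\varphi|$ of the walls through that point have independent differentials along the fibers. On a neighborhood meeting no other wall, there is therefore a connection for which they are horizontally constant. By averaging and a partition of unity, we obtain a conjugation invariant connection for which $t\log|\varphi|$ is horizontally constant near each wall $(i,\varphi,r)$. Parallel transport exists because the fibers are compact.

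Follow a horizontal path starting at $(\kappa(\beta),z)$, and choose $i$ with $|T_i|$ maximal at $z$. While the path remains in the region $|T_l|<2|T_i|$, it cannot cross a wall $(i,\varphi,r)$. Each $T_l/T_i$ has a level in $(1,2)$, so the path never leaves this region. Hence every $|T_l/T_i|$ and every $|F_j/T_i^{\deg F_j}|$ changes by less than $\varepsilon'$. This gives the estimate if $\varepsilon'$ is small enough.
\end{proof}

\subsection{Convergent isotopies}

Now let $A$ be separable and let $h$ be a degeneration. Choose metrics on $B$ and $X_A^\an$. For $b\in B^\arch$, set
\[
\rho(b,s)=\diam h(b,[s,1])+(1-s)\dist(b,B^\na).
\]
This function is continuous. It decreases strictly to zero as $s\to1$, uniformly in $b$, and $\rho(b,0)\to0$ as $b$ approaches $B^\na$. For $\delta>0$, let
\[
\tau(b,\delta)=\min\{s:\rho(b,s)\le\delta\}.
\]
Then $\tau$ is continuous and less than $1$, and it tends to $1$ as $\delta\to0$, locally uniformly in $b$. We write $b$ for the image of $\beta\in\tB$, and put $\beta_s=\tilde h(\beta,s)$.

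\begin{proposition}\label{Prop:isotopy}
There is a continuous, conjugation equivariant family of homeomorphisms $\Theta_{\beta,s}$ of $X(\CC)$, for $\beta\in\tB$ and $0\le s<1$, such that the diameter of the \emph{tail}
\[
\{\,[\beta_{s'},\Theta_{\beta,s'}z]:s\le s'<1\,\}\subset X_A^\an
\]
tends to zero as $\rho(b,s)\to0$, uniformly in $\beta$, $s$ and $z$.
\end{proposition}

\begin{proof}
Choose forms $F_1,F_2,\dots$ such that the functions $\|F_j\|$ separate points. For each $m$, apply Lemma \ref{Lem:walls} to $F_1,\dots,F_m$, with $\varepsilon=2^{-m}/(N+1)$. We suppress the dependence of $N$, $\kappa$, $O_k$ and $\Omega_k$ on $m$. Choose continuous functions $\chi_0,\dots,\chi_N\ge0$ on $B$, with supports in $O_0,\dots,O_N$, whose sum is $1$ on $B^0$. Choose $\delta_m>0$, decreasing to zero, so that the closed $\delta_m$-neighborhood of the support of each $\chi_k$ lies in $O_k$. Put $s_m(b)=\tau(b,\delta_m)$.

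Let $\Theta_{\beta,s}$ be the identity for $s\le s_1(b)$. On $[s_m(b),s_{m+1}(b)]$ we use the $N+1$ connections in turn, in the manner of Hurewicz's uniformization theorem \cite{Hurewicz}. We have $h(b,1)\in B^0$ by Section \ref{Sec:an}. So we can divide this interval into consecutive intervals $J_0(b),\dots,J_N(b)$ in the proportions $\chi_k(h(b,1))$.

Let $Z_k\subset B^\arch$ be the closed set of $b$ such that $h(b,1)$ lies in the support of $\chi_k$. For $b\in Z_k$, the path $\omega(s)=\kappa(\beta_s)$ lies in $\Omega_k$ when $s\ge s_m(b)$, by the choice of $\delta_m$. There is a continuous function $\mu\colon Z_k\to\RR_{>0}$ such that the segment from $\omega(s)$ to $\omega(s')$ lies in $\Omega_k$ whenever $s,s'\in[s_m(b),s_{m+1}(b)]$ and $|s-s'|\le\mu(b)$. Indeed, a constant works locally, by compactness, and these constants can be combined by a partition of unity.

Let $a$ be the left endpoint of $J_k(b)$. For $s\in J_k(b)$, define $\Theta_{\beta,s}=P\circ\Theta_{\beta,a}$, where $P$ is transport for the $k$th connection along the polygon with vertices
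\[
\omega(a),\ \omega(a+\mu(b)),\ \omega(a+2\mu(b)),\ \dots,\ \omega(s).
\]
Over $Z_k$ this transport is continuous in $(\beta,s)$, since the last segment degenerates whenever the number of vertices changes. On the closure of the complement of $Z_k$, the interval $J_k(b)$ is a point and we take $P$ to be the identity. Locally on $\tB\times[0,1)$ only finitely many $m$ occur. Thus $\Theta$ is continuous, and it is equivariant by construction.

For $j\le m$, the value of $\|F_j\|$ at $[\beta_s,\Theta_{\beta,s}z]$ moves at most $2^{-m}$ from its initial value during $[s_m(b),s_{m+1}(b)]$. Summing over the later stages, its oscillation on $[s_m(b),1)$ is at most $2^{2-m}$. The condition $s\ge s_m(b)$ means $\rho(b,s)\le\delta_m$. Since the $\|F_j\|$ define the uniform structure of the compact space $X_A^\an$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{Th:lift}}

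Decreasing $\epsilon$, we may assume that the ball of radius $\epsilon(\Gamma)$ around each $\Gamma\in U$ lies in $U$. By Theorem \ref{Th:main}(1), $\Trop$ is uniformly continuous. Using a partition of unity on $U$, choose a continuous $\delta\colon U\to\RR_{>0}$ such that every tail with $\rho(b,s)\le\delta(\Gamma)$ has tropicalization of diameter at most $\epsilon(\Gamma)/2$.

Let $x=[\beta,z]$ be archimedean, with $\Gamma=\Trop(x)\in U$. Put $s_*=\tau(b,\delta(\Gamma))$, write $t_s$ for the first coordinate of $\beta_s$, and define
\[
z_s=\begin{cases}
\Psi_{t_0/t_s}(z)&\text{for }0\le s\le s_*,\\
\Theta_{\beta,s}\,\Theta_{\beta,s_*}^{-1}(z_{s_*})&\text{for }s_*\le s<1.
\end{cases}
\]
Set $K(x,s)=[\beta_s,z_s]$. The construction is continuous and commutes with conjugation, so $K$ is well defined and continuous for archimedean $x$ and $s<1$. By Lemma \ref{Lem:flow}, $\Trop K(x,s)=\Gamma$ for $s\le s_*$. From time $s_*$ on, the path is a tail with $\rho(b,s_*)\le\delta(\Gamma)$. So $\Trop$ stays within $\epsilon(\Gamma)/2$ of $\Gamma$.

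By Proposition \ref{Prop:isotopy}, $K(x,s)$ converges as $s\to1$, locally uniformly in $x$. Call the limit $K(x,1)$. It lies over $h(b,1)$, so it is non-archimedean, and it lies in $\Trop^{-1}(U)$.

Finally, set $K(x,s)=x$ for non-archimedean $x$. If archimedean points $x$ tend to a non-archimedean point of $\Trop^{-1}(U)$, then $\rho(b,0)\to0$ while $\delta(\Gamma)$ stays bounded below. Eventually $s_*=0$, so the whole path of $x$ is a tail, and its diameter tends to zero. Hence $K$ is continuous everywhere. The last assertion follows from Theorem \ref{Th:main}(2). \qed

\subsection{Proof of Corollary \ref{Cor:Z}}

Use the degeneration of Example \ref{Ex:rings} to retract $\Trop^{-1}(U)$ onto $\sk(B^\na\times U)$. The space $B^\na$ is the union of the segments $\{r^{\,\mathrm{ord}_{\mathfrak p}}:0\le r\le1\}$, one for each nonzero prime $\mathfrak p$, joined at the trivial absolute value $b_0$. The homotopy $r\mapsto\max(r,s)$ contracts it to $b_0$.

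This brings $x$ to $\sk(b_0,\Trop K(x,1))$. We finish with the homotopy $\sk(b_0,\Trop K(x,1-s))$, which ends at $\sk(b_0,\Trop x)$. Every step fixes $\sk(\{b_0\}\times U)$. The preimage of $M_{g,n}^\trop$ is the analytification of $M_{g,n}$, and both tropical moduli spaces are contracted by shrinking all edges. \qed

\begin{remark}
Separability cannot be dropped from Theorem \ref{Th:lift}. Let $A$ be $\CC$, normed by the maximum of the usual and trivial absolute values. It has a degeneration, and $B^\na$ is a point. But the analytification of $M_{1,1}=\mathbb A^1$ over $A$ is not contractible \cite[Theorem A]{LS}.

Some hypothesis on $B$ is also necessary. A point of $X(\ZZ)$ gives a section of $\pi$, so any strong deformation retraction of $X_A^\an$ onto the skeleton induces one of $B$ onto $B^\na$. We have not determined the weakest condition on $B$ under which the converse holds.
\end{remark}

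\end{document}
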